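\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\title{Transcendence of the Density of Self Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1999 Troi and Zannier \cite{TZ2} proved that the binary self numbers, that is, the integers
which are not of the form $n+s_2(n)$, have a transcendental density. We prove the same in every
even base. This includes Kaprekar's original decimal case, where not even irrationality seems to
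have been known, and it leaves no base open, since the density is $1/2$ in odd bases. More
generally we show that in an even base the densities of the integers with exactly $0,1,2,\ldots$
representations $n+s_b(n)$ are algebraically independent. The proof uses a variant of Mahler's
method for functional equations whose coefficients change at every step.
\end{abstract}

\maketitle

\section{Introduction}

Let $s(n)=s_b(n)$ be the sum of the digits of $n$ in base $b\ge 2$. Following Kaprekar \cite{Ka}
one calls $n$ a generator of $n+s(n)$. We write
\[
F(y)=\#\{n\ge 0: n+s(n)=y\}
\]
for the number of generators of $y$. A non-negative integer $y$ is a \emph{self number} (or
Colombian number) if $F(y)=0$, and a \emph{junction number} if $F(y)\ge 2$. For example, the
decimal self numbers are $1,3,5,7,9,20,31,42,\ldots$, and the first decimal junction number is
$101=91+10=100+1$. For the history of the map $n\mapsto n+s(n)$ we refer to \cite{AS,SC,St}.

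We are interested in the densities
\[
\delta_j=\lim_{N\to\infty}\frac1N\#\{0\le y<N: F(y)=j\}\qquad (j\ge 0).
\]
If $b$ is odd, the self numbers are just the odd numbers (see \cite[Chapter 4]{SC}), so that
$\delta_0=1/2$. Even bases are much less regular. Zannier \cite{Za} proved that the self numbers
have a positive density. For $b=2$ Troi and Zannier \cite{TZ1,TZ2} studied the constant
\begin{equation}\label{eqbinary}
\delta_0=\frac18\Bigg(\sum_{F(y)\ge 1}2^{-y}\Bigg)^2=0.252660\ldots
\end{equation}
and showed first that it is irrational and then, with the help of Schmidt's subspace theorem,
that it is transcendental; see also \cite[p.~179]{Fi}. To our knowledge the arithmetic nature of
$\delta_0$ has not been determined in any even base $b\ge4$, in particular not for the decimal
constant $\delta_0=0.09777\ldots$

The aim of this paper is to settle this question. We prove that \emph{in every even base the
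numbers $\delta_0,\delta_1,\delta_2,\ldots$ are algebraically independent over $\Q$}. In
particular the self numbers and the junction numbers have transcendental densities. Apart from
the transcendence of $\delta_0$ the result is also new for $b=2$.

We first express the densities as quadratic polynomials in the values of certain power series at
the roots of $z^{b-1}=1/b$. This reduces everything to the algebraic independence of these values
(Section~\ref{secdens}).

The setting is close to that of Mahler's method \cite{Ni}. However, in place of one functional
equation we obtain a chain of equations, whose $k$-th member depends on the values of $F$ up to
$(b-1)k$. Chains of Mahler equations were introduced by Loxton and van der Poorten \cite{LP}.
We show that along a suitable sequence of indices our chain has algebraically independent
solutions (Section~\ref{secchain}). This part follows the pattern of Kubota's treatment
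\cite{Ku} of first order equations with fixed coefficients.

Finally we pass from functions to numbers by simultaneous Pad\'e approximation
(Section~\ref{secvalues}). No form of the subspace theorem is needed.

\section{Densities of Self and Junction Numbers}\label{secdens}

From now on $b\ge2$ is even, so that $m=b-1$ is odd. We put $F(y)=0$ for $y<0$, denote by
$z_1,\ldots,z_m$ the complex roots of $z^m=1/b$, and set
\[
G_j(z)=\sum_{F(y)\ge j}z^y\qquad (j\ge1,\ |z|<1).
\]
We begin with a formula for the densities (Section~\ref{secformula}) and then state the main
results (Section~\ref{secmain}).

\subsection{A Formula for the Densities}\label{secformula}

\begin{theo}\label{Thformula}
The densities $\delta_j$ exist, $\delta_0>0$, and for every $j\ge1$ we have
\begin{equation}\label{eqformula}
\sum_{x=0}^{j-1}(j-x)\delta_x=j-1+\frac1b\sum_{i=1}^m z_i^2\sum_{l=1}^jG_l(z_i)G_{j+1-l}(z_i).
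\end{equation}
\end{theo}

For $b=2$ and $j=1$ this is \eqref{eqbinary}. We include the whole proof, since the recurrence
behind it is needed again later.

For $k\ge0$ let $F_k(y)=\#\{0\le n<b^k:n+s(n)=y\}$ and $N_k=b^k-1+mk$. Then $F_k$ is supported on
$[0,N_k]$, and $F_k(y)=F(y)$ for $y\le b^k$. The involution $n\mapsto b^k-1-n$ shows that
$F_k(N_k-y)=F_k(y)$. Given a bounded function $\chi$ on the non-negative integers with
$\chi(0)=0$, we define
\[
\kappa(x,x')=\chi(x)+\chi(x')-\chi(x+x')
\]
and the polynomials
\begin{equation}\label{eqAB}
A_k(z)=\sum_{y=0}^{N_k}\chi(F_k(y))z^y,\qquad
B_k(z)=\sum_{y=0}^{mk-2}\kappa\big(F(y),F(mk-2-y)\big)z^y.
\end{equation}

\begin{lemma}\label{Lerec}
Let $k\ge0$ and $w=z^{b^k+1}$. Then
\begin{equation}\label{eqArec}
A_{k+1}(z)=(1+w+\cdots+w^m)A_k(z)-(w+\cdots+w^m)B_k(z).
\end{equation}
Furthermore
\begin{equation}\label{eqFrec}
F(y+b^k+1)=F(y)+F(mk-2-y)\qquad(0\le y<b^k).
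\end{equation}
\end{lemma}

The relation \eqref{eqFrec} is a case of the recurrence of Alekseyev and Sloane
\cite[Section 3]{AS}.

\begin{proof}
Sorting the generators by their leading digit gives
\[
F_{k+1}(y)=\sum_{d=0}^mF_k\big(y-d(b^k+1)\big).
\]
Since $mk<b^k$ we have $N_k<2(b^k+1)$, so only neighbouring summands can have overlapping
supports. For $1\le d\le m$ the summands with indices $d$ and $d-1$ can overlap only at the points
$d(b^k+1)+y$ with $0\le y\le mk-2$. There they take the values $F_k(y)=F(y)$ and
\[
F_k(y+b^k+1)=F_k(N_k-b^k-1-y)=F(mk-2-y).
\]
This proves \eqref{eqArec}. If $0\le y<b^k$, then $y+b^k+1\le b^{k+1}$, so $F$ and $F_{k+1}$ agree
at this point, and the same computation gives \eqref{eqFrec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thformula}]
Let $k,H\ge1$ and put $\lambda_h=hb^k+s(h)$. Writing $n=hb^k+n'$ with $0\le n'<b^k$ we obtain
$F(y)=\sum_{h\ge0}F_k(y-\lambda_h)$. The $h$-th summand is supported on
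$I_h=\{\lambda_h,\ldots,\lambda_h+N_k\}$. We have $\lambda_0=0$, $\lambda_h\ge hb^k$ and
\[
\lambda_{h+1}\le\lambda_h+b^k+1\le\lambda_h+N_k+1.
\]
Hence $I_0,\ldots,I_{H-1}$ cover the integers in $[0,Hb^k)$, and the other $I_h$ do not meet this
interval. The cardinalities of $I_0,\ldots,I_{H-1}$ add up to $Hb^k+Hmk$. So for all but at most
$2Hmk$ of the pairs $(h,y)$ with $h<H$ and $y\in I_h$, the point $y$ is less than $Hb^k$ and lies
in no other $I_{h'}$. It follows that
\[
\sum_{0\le y<Hb^k}\chi(F(y))=HA_k(1)+O(Hk).
\]
We let first $H$ and then $k$ tend to infinity, and use \eqref{eqArec} with $z=1$. Thus
$\chi(F(y))$ has the mean value
\begin{equation}\label{eqmean}
\lim_{k\to\infty}\frac{A_k(1)}{b^k}=\chi(1)-m\sum_{k\ge0}\frac{B_k(1)}{b^{k+1}}.
\end{equation}
In particular all densities $\delta_j$ exist.

Now take $\chi(x)=\min\{x,j\}$. The mean value is then $j-\sum_{x<j}(j-x)\delta_x$, and
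\[
\kappa(x,x')=\max\{0,\chi(x)+\chi(x')-j\}=\#\{1\le l\le j: x\ge l,\ x'\ge j+1-l\}.
\]
Hence $B_k(1)$ is the coefficient of $z^{mk}$ in $z^2\sum_{l=1}^jG_l(z)G_{j+1-l}(z)$. The power sum
$\sum_iz_i^n$ equals $mb^{-n/m}$ if $m\mid n$ and vanishes otherwise, so \eqref{eqmean} turns into
\eqref{eqformula}. For $j=1$ we have $B_k(1)\ge0$ for all $k$, and $B_2(1)>0$ because $0$ and
$2m-2$ have generators. Thus $\delta_0>0$.
\end{proof}

\begin{ex}
For $b=10$ and $j=1$ one finds $B_k(1)=0,9,16,23,30,37$ for $k=1,\ldots,6$, and therefore
\[
\delta_0=9\left(\frac9{10^3}+\frac{16}{10^4}+\frac{23}{10^5}+\frac{30}{10^6}+\frac{37}{10^7}+\cdots\right)
=0.09777\ldots
\]
\end{ex}

\subsection{Algebraic Independence of the Densities}\label{secmain}

Our main result is the following one.

\begin{theo}\label{Thmain}
Let $b\ge2$ be even. Then $\delta_0,\delta_1,\delta_2,\ldots$ are algebraically independent over
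$\Q$. In particular the density $\delta_0$ of the self numbers and the density
$1-\delta_0-\delta_1$ of the junction numbers are transcendental.
\end{theo}

Formula \eqref{eqformula} shows what distinguishes the binary case. For $b=2$ the constant
$\delta_0$ is essentially the square of the single number $G_1(1/2)$, whose binary digits are given
by $F$. For $b\ge4$ it is a quadratic form in $b-1$ numbers, and the transcendence of each of them
would say nothing about $\delta_0$. We therefore prove more.

\begin{theo}\label{Thvalues}
Let $b\ge 2$ be even. Then the numbers $G_j(z_i)$, $1\le i\le m$, $j\ge1$, are algebraically
independent over $\Q$.
\end{theo}

Theorem~\ref{Thmain} follows at once. Let $C_j$ be the right hand side of \eqref{eqformula}, and
let $\mathbb F_j$ be the field generated over $\overline\Q$ by the numbers $G_l(z_i)$ with $l<j$.
By Theorem~\ref{Thvalues}, $C_j$ is a non-constant polynomial over $\mathbb F_j$ in the numbers
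$G_j(z_1),\ldots,G_j(z_m)$, and these are algebraically independent over $\mathbb F_j$. So $C_j$
is transcendental over $\mathbb F_j$, which contains $C_1,\ldots,C_{j-1}$. Hence $C_1,\ldots,C_j$
are algebraically independent. By \eqref{eqformula} they generate the same field over $\Q$ as
$\delta_0,\ldots,\delta_{j-1}$.

The rest of the paper is devoted to Theorem~\ref{Thvalues}.

\section{A Chain of Functional Equations}\label{secchain}

We fix $J\ge1$. In what follows the index $i$ runs through $1,\ldots,m$ and the index $j$ through
$1,\ldots,J$. Implied constants never depend on $k$.

\subsection{The Functional Equations}

Let $A_{kj}$ and $B_{kj}$ be the polynomials \eqref{eqAB} for $\chi(x)=\one[x\ge j]$. Their
coefficients lie in $\{-1,0,1\}$. The polynomial
\[
Z_{kj}(z)=A_{kj}(z)-z^{b^k+1}B_{kj}(z)
\]
has degree at most $N_k$ and bounded integer coefficients, and $Z_{kj}(z)\to G_j(z)$ as
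$k\to\infty$ for $|z|<1$. We introduce the notation
\[
q_k=b^{(b^k-1)/m},\qquad X_k=1/q_k,\qquad \tau(X)=X^b/b,
\]
\[
w_i(X)=z_i^2X,\qquad a_i(X)=1+w_i(X)+\cdots+w_i(X)^m.
\]
Note that $q_k$ is an integer and that, since $z_i^m=1/b$,
\[
X_{k+1}=\tau(X_k),\qquad z_i^{b^k+1}=w_i(X_k),\qquad w_i(\tau(X))=b\,w_i(X)^b.
\]
By \eqref{eqArec} we have $A_{k+1,j}=(1+w+\cdots+w^m)Z_{kj}+w^bB_{kj}$ with $w=z^{b^k+1}$.
Consequently
\begin{equation}\label{eqZrec}
Z_{k+1,j}(z_i)=a_i(X_k)Z_{kj}(z_i)+e_{ij}^{(k)}w_i(X_k)^b,\qquad
e_{ij}^{(k)}=B_{kj}(z_i)-bB_{k+1,j}(z_i).
\end{equation}
The numbers $e_{ij}^{(k)}$ are bounded. With $\tau^n$ denoting the $n$-th iterate of $\tau$, we set
\begin{equation}\label{eqseries}
\Pi_i(X)=\prod_{n\ge0}a_i(\tau^n(X)),\qquad
\Xi_{ij}^{(k)}(X)=\sum_{n\ge0}e_{ij}^{(k+n)}\,w_i(\tau^n(X))^b\,\Pi_i(\tau^{n+1}(X)).
\end{equation}
These expressions converge as formal power series, and they satisfy
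\begin{equation}\label{eqchain}
\Pi_i=a_i\cdot(\Pi_i\circ\tau),\qquad
\Xi_{ij}^{(k)}=\Xi_{ij}^{(k+1)}\circ\tau+e_{ij}^{(k)}w_i^b\cdot(\Pi_i\circ\tau).
\end{equation}

\begin{lemma}\label{Lerepr}
The functions $\Pi_i$ and $\Xi_{ij}^{(k)}$ are holomorphic on $|X|<1$ and bounded there uniformly
in $k$. For all $k\ge1$ we have
\begin{equation}\label{eqrepr}
G_j(z_i)=Z_{kj}(z_i)\,\Pi_i(X_k)+\Xi_{ij}^{(k)}(X_k).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from $|\tau^n(X)|\le b^{-n}$ for $|X|\le1$. By \eqref{eqZrec} and
\eqref{eqchain} the right hand side of \eqref{eqrepr} does not depend on $k$. Since $\Pi_i(0)=1$
and $\Xi_{ij}^{(k)}(0)=0$, it tends to $G_j(z_i)$ as $k\to\infty$.
\end{proof}

\subsection{Non-Degeneracy of the Coefficients}

We have no closed form for the coefficients $e_{ij}^{(k)}$. All we need is that they keep
changing, in the following sense.

\begin{prop}\label{Prcoeff}
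There is a sequence of integers $k_\nu\to\infty$ with the following property. For every $n_0$ there
are integers $n_1,\ldots,n_J\ge n_0$ such that, for all $i$ and all sufficiently large $\nu$,
\[
\det\left(e_{ij}^{(k_\nu+n_t+1)}-e_{ij}^{(k_\nu+n_t)}\right)_{1\le t,j\le J}\ne0.
\]
\end{prop}

The proof uses \eqref{eqFrec} to copy values of $F$ to other places. For $K\ge3$ we say that an
integer $y$ is \emph{$K$-safe} if $m(K+1)\le y<b^K$. The inequalities
\[
b^{K-1}\ge m(K+1),\qquad b^K\ge m(K+4)\qquad(K\ge3)
\]
hold for $K=3$ because $b^2\ge4m$, and then for all $K$ by induction. By the first one every
$y\ge b^2$ is $K$-safe for some $K$. If $y$ is $K$-safe, then \eqref{eqFrec} gives
\begin{equation}\label{eqcopy}
F(y+b^K+1)=F(y+b^{K+1}+1)=F(y).
\end{equation}
By the second inequality both $y+b^K+1$ and $y+b^{K+1}+1$ are $(K+3)$-safe, and $y+b^K+1$ is also
$(K+2)$-safe.

\begin{lemma}\label{Lesafe}
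There is a $K\ge3$ such that $F$ takes each of the values $0,1,\ldots,J$ at some $K$-safe integer
$y\equiv-2\pmod m$.
\end{lemma}

\begin{proof}
We first show that every value $x\ge0$ is taken at some $y\ge b^2$. For $x=0$ this follows from
$\delta_0>0$. Suppose that $F(y)=x$ with $y\ge b^2$. Since $m$ is odd, there is a
$y'\in\{0,2,\ldots,2m-2\}$ such that $y+y'+2=mk$ for an integer $k$. The only generator of $y'$ is
$y'/2$, because $n+s(n)$ is odd for $b\le n<2b$ and exceeds $2b$ for $n\ge2b$. As $y<mk<b^k$,
\eqref{eqFrec} gives $F(y+b^k+1)=x+1$.

So each value is taken at some $K_0$-safe integer $y$. We apply the first copying step in
\eqref{eqcopy} $n$ times, raising the index by $2$ or by $3$ each time. For any
$K\in[K_0+2n,K_0+3n]$ this yields a $K$-safe integer that is congruent to $y+2n$ modulo $m$ and has
the same value of $F$. If $K$ is large, the admissible $n$ include $m$ consecutive integers, so we
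can reach the class $-2$. Thus every sufficiently large $K$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prcoeff}]
Take $K$ from Lemma~\ref{Lesafe}. The $K$-safe integers $y\equiv-2\pmod m$ form an arithmetic
progression with difference $m$. On the vertex set $\{0,\ldots,J\}$ we join $\min\{F(y),J\}$ with
$\min\{F(y+m),J\}$ whenever $y$ and $y+m$ belong to this progression. The resulting graph is
connected. Let $y_1,\ldots,y_J$ give the edges of a spanning tree. Then
\begin{equation}\label{eqtree}
\det\Big(\one[F(y_t+m)=j-1]-\one[F(y_t)=j-1]\Big)_{1\le t,j\le J}=\pm1,
\end{equation}
since this is the incidence matrix of a tree with the column of one vertex deleted.

Write $y_t=m(\ell_t+1)-2$ with $\ell_t\ge0$, and define
\[
k_\nu=\frac1m\sum_{0\le\mu<m\nu}\big(b^{K+3\mu}+1\big).
\]
This is an integer, because each summand is congruent to $2$ modulo $m$. Replacing one summand
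$b^{K+3\mu}+1$ by $b^{K+3\mu+1}+1$ increases the sum by $mb^{K+3\mu}$. Hence repeated use of
\eqref{eqcopy} shows that
\begin{equation}\label{eqreturn}
F\big(mk_\nu+mb^{K+3\mu}+y\big)=F(y)\qquad(y\text{ $K$-safe},\ 0\le\mu<m\nu).
\end{equation}
Given $n_0$, we choose $\mu$ with $b^{K+3\mu}\ge n_0$ and put $n_t=b^{K+3\mu}+\ell_t$.

Next consider the polynomials
\[
W_{kj}(z)=z^m\big(B_{k+1,j}(z)-B_{kj}(z)\big)-\big(B_{k+2,j}(z)-B_{k+1,j}(z)\big)\in\Z[z].
\]
Since $bz_i^m=1$ we have $W_{kj}(z_i)=z_i^m\big(e_{ij}^{(k+1)}-e_{ij}^{(k)}\big)$. As $F(0)=1$, the
coefficient of $z^{mk-2}$ in $B_{kj}$ is, for $k\ge2$,
\[
\kappa(F(mk-2),1)=\one[j=1]-\one[F(mk-2)=j-1].
\]
Therefore $W_{kj}$ has degree at most $m(k+2)-2$, and its coefficient of $z^{m(k+2)-2}$ is
\[
\one[F(m(k+2)-2)=j-1]-\one[F(m(k+1)-2)=j-1].
\]
For $k=k_\nu+n_t$ and $m\nu>\mu$ this is, by \eqref{eqreturn}, the $(t,j)$ entry of the matrix in
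\eqref{eqtree}. So $\det\big(W_{k_\nu+n_t,j}(z)\big)_{t,j}$ is a polynomial with integer
coefficients and leading coefficient $\pm1$. It cannot vanish at $z_i$, which is not an algebraic
integer.
\end{proof}

\subsection{Algebraic Independence of the Solutions}

In this subsection $\K$ is any field containing $\C$, and the $e_{ij}^{(k)}$, $k\ge0$, are
arbitrary elements of $\K$. We define $\Pi_i,\Xi_{ij}^{(k)}\in\K[[X]]$ by \eqref{eqseries}, so that
\eqref{eqchain} holds.

\begin{prop}\label{Prfunc}
Suppose that there are no $i$ and no non-zero $(c_1,\ldots,c_J)\in\K^J$ for which the sequence
$\big(\sum_jc_je_{ij}^{(k)}\big)_{k\ge0}$ is eventually constant. Then the $m+mJ$ series $\Pi_i$,
$\Xi_{ij}^{(0)}$ are algebraically independent over $\K(X)$.
\end{prop}

We first describe the rational solutions of the two kinds of chains that will occur. For
$\alpha\in\Z^m$ we write $a^\alpha=\prod_ia_i^{\alpha_i}$.

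\begin{lemma}\label{Lerational}
Let $(\rho_k)_{k\ge0}$ be a sequence in $\K(X)$.
\begin{enumerate}
\item[(a)] If $\rho_k=a^\alpha\cdot(\rho_{k+1}\circ\tau)$ for all $k$, where $\alpha\ne0$, then all
$\rho_k$ are zero. If the same holds with $\alpha=0$, then all $\rho_k$ are equal to one constant.
\item[(b)] If $\rho_{k+1}\circ\tau=a_i\rho_k+\varepsilon_kw_i^b$ for all $k$, where $i$ is fixed
and $\varepsilon_k\in\K$, then $(\varepsilon_k)$ is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\alpha=0$ we have $\deg\rho_k=b^n\deg\rho_{k+n}$ for all $n$, and the claim follows. Now
suppose that one, and hence every, $\rho_k$ is non-zero. We have to show that $\alpha=0$.

Let $E_i=\{\eta z_i^{-2}:\eta^b=1\}$. The zeros of $a_i$ are simple, and they are the points of
$E_i$ other than $z_i^{-2}$. The sets $E_i$ are pairwise disjoint. Indeed, for $i\ne i'$ the
quotient $z_i^2/z_{i'}^2$ is an $m$-th root of unity different from $1$, as $m$ is odd, and $m$ is
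prime to $b$.

All points of the sets $E_i$ have modulus $b^{2/m}$. If $|x|=b^{t/m}$ with $1<t\le2$, then the
preimages of $x$ under $\tau$ have modulus $b^{t'/m}$ with $t'=1+(t-1)/b\in(1,2)$. So no iterated
preimage of a point $x\in E_i$ is a zero or a pole of $a^\alpha$. Since $\tau$ is unramified on
$\C\setminus\{0\}$, we obtain
\[
\ord_y\rho_0=\ord_x\rho_k
\]
for each of the $b^k$ points $y$ with $\tau^k(y)=x$. For large $k$ one of these points is neither a
zero nor a pole of $\rho_0$. Thus, for large $k$ and all $x\in E_i$,
\[
0=\ord_x\rho_k=\ord_xa^\alpha+\ord_{\tau(x)}\rho_{k+1}.
\]
As $\tau$ is constant on $E_i$, so is $\ord_xa^\alpha$. This order is $0$ at $z_i^{-2}$ and
$\alpha_i$ at the other points of $E_i$. Hence $\alpha_i=0$.

(b) Let $p_k$ be the degree of the denominator of $\rho_k$ in lowest terms. The equation gives
$bp_{k+1}\le p_k$, so $\rho_k$ is a polynomial for large $k$. Then
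$b\deg\rho_{k+1}\le\max\{\deg\rho_k+m,b\}$, which forces $\deg\rho_k\le1$ for large $k$. Writing
$\rho_k=c_k+d_kw_i$, the equation becomes
\[
c_{k+1}+bd_{k+1}w_i^b=c_k+(c_k+d_k)(w_i+\cdots+w_i^m)+(d_k+\varepsilon_k)w_i^b.
\]
Hence $c_k=c$ and $d_k=-c$ for some $c$, and $\varepsilon_k=-mc$, for all large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prfunc}]
Let $U=(U_i)$ and $V=(V_{ij})$ be indeterminates, and let $\mathcal I_k\subseteq\K(X)[U,V]$ be the
ideal of all polynomials that vanish at $U_i=\Pi_i$, $V_{ij}=\Xi_{ij}^{(k)}$. Assume that
$\mathcal I_0$ contains a non-zero polynomial, of total degree $d$ say. From now on we only consider
polynomials of total degree at most $d$. We order their monomials linearly in such a way that the
degree in $V$ is non-decreasing, and we call the largest monomial of a polynomial its leading
monomial.

Let $\sigma_k$ be the $\K(X)$-automorphism of $\K(X)[U,V]$ given by
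\[
U_i\mapsto a_iU_i,\qquad V_{ij}\mapsto V_{ij}+e_{ij}^{(k)}w_i^bU_i.
\]
It maps $U^\alpha V^\beta$ to $a^\alpha U^\alpha V^\beta$ plus terms of the same total degree and
of smaller degree in $V$. So it preserves leading monomials.

For a polynomial $S$ let $S^\tau$ arise from $S$ by substituting $\tau(X)$ for $X$ in the
coefficients. Any $\sigma_kR$ can be written uniquely as $\sum_{r=0}^{b-1}X^rS_r^\tau$, and a
monomial occurs in $\sigma_kR$ exactly when it occurs in some $S_r$. By \eqref{eqchain},
$R\in\mathcal I_k$ if and only if $\sigma_kR$ vanishes at $U_i=\Pi_i\circ\tau$,
$V_{ij}=\Xi_{ij}^{(k+1)}\circ\tau$. Since $1,X,\ldots,X^{b-1}$ are linearly independent over
$\K((X^b))$, this happens if and only if all $S_r$ lie in $\mathcal I_{k+1}$. It follows that the
set of leading monomials of non-zero elements of $\mathcal I_k$ does not depend on $k$.

Let $U^\alpha V^\beta$ be the smallest of these monomials. By minimality there is exactly one
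$R_k\in\mathcal I_k$ with this leading monomial and leading coefficient $1$. The polynomial
$\sigma_k^{-1}(a^\alpha R_{k+1}^\tau)$ has the same properties. Therefore
\begin{equation}\label{eqR}
\sigma_kR_k=a^\alpha R_{k+1}^\tau\qquad(k\ge0).
\end{equation}

Let $v$ be the degree of $V^\beta$. If $\rho_k$ is the coefficient in $R_k$ of a monomial
$U^{\alpha'}V^{\beta'}$ of degree $v$ in $V$, then \eqref{eqR} gives
$\rho_k=a^{\alpha-\alpha'}\cdot(\rho_{k+1}\circ\tau)$. By Lemma~\ref{Lerational}(a) the part of
$R_k$ of degree $v$ in $V$ is thus equal to $U^\alpha H(V)$, where $H\in\K[V]$ is a non-zero form of
degree $v$ that does not depend on $k$. If $v=0$, then $R_k=U^\alpha$, which is impossible because
$\Pi_i(0)=1$. So $v\ge1$.

We choose $i$ and a monomial $V^\gamma$ of degree $v-1$ such that the coefficients $c_j$ of
$V^\gamma$ in $\partial H/\partial V_{ij}$, $1\le j\le J$, are not all zero. Now let $\rho_k$ be
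the coefficient of $U^\alpha U_iV^\gamma$ in $R_k$. Comparing the coefficients of this monomial in
\eqref{eqR} and dividing by $a^\alpha$ we find
\[
a_i\rho_k+\Bigg(\sum_{j=1}^Jc_je_{ij}^{(k)}\Bigg)w_i^b=\rho_{k+1}\circ\tau.
\]
By Lemma~\ref{Lerational}(b) the sum in brackets is eventually constant, contrary to the
hypothesis.
\end{proof}

\section{Algebraic Independence of the Values}\label{secvalues}

We return to the complex numbers $e_{ij}^{(k)}$ of \eqref{eqZrec}. By \eqref{eqrepr}, an algebraic
relation between the $G_j(z_i)$ gives, for every $k$, a linear relation between the values at
$X_k$ of certain power series. The numbers $Z_{kj}(z_i)$, whose heights are large, enter only
through the coefficients of this relation, and the power series have Taylor coefficients of small
height. A similar separation is used in \cite{LP,AF}. The reduction of algebraic independence to the
linear independence of monomials, followed by Pad\'e approximation, goes back to Siegel \cite{Si}.

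\subsection{A Zero Estimate}

In order to work over $\Q$ we put, for $0\le r<m$,
\[
g_r=\sum_{i=1}^mz_i^r\Pi_i,\qquad h_{rj}^{(k)}=\sum_{i=1}^mz_i^r\Xi_{ij}^{(k)}.
\]
We fix $d\ge1$ and let $f_0^{(k)}=1,f_1^{(k)},\ldots,f_L^{(k)}$ be the monomials of degree at most
$d$ in the series $g_r$, $h_{rj}^{(k)}$, listed in an order that does not depend on $k$. By
Lemma~\ref{Lerepr} they are bounded on $|X|<1$, uniformly in $k$.

For fixed $n$, the coefficient of $X^n$ in $\Pi_i$ or $\Xi_{ij}^{(k)}$ is the value at $z_i$ of a
polynomial that does not depend on $i$, has degree $O(k)$, and has coefficients in $b^{-O(1)}\Z$.
The power sums of the $z_i$ are $0$ or $mb^{-t}$, with $t$ equal to the exponent divided by $m$. So
for fixed $n$ and $k\ge1$,
\begin{equation}\label{eqheight}
\text{the coefficient of $X^n$ in $f_l^{(k)}$ is $O(1)$ and lies in $b^{-O(k)}\Z$.}
\end{equation}

\begin{lemma}\label{Lezero}
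There is an $M\ge1$ such that for infinitely many $k$ the congruence
\begin{equation}\label{eqzero}
\sum_{l=0}^LQ_l(X)f_l^{(k)}(X)\equiv0\pmod{X^M}
\end{equation}
has no non-trivial solution in polynomials $Q_l\in\Q[X]$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\K$ be the field of complex sequences indexed by $\nu$, taken modulo a non-principal
ultrafilter. It contains $\C$ as the classes of the constant sequences. Let $(k_\nu)$ be as in
Proposition~\ref{Prcoeff}, and let $\bar e_{ij}^{(n)}\in\K$ be the class of the sequence
$\big(e_{ij}^{(k_\nu+n)}\big)_\nu$.

For every $n_0$ there are $n_1,\ldots,n_J\ge n_0$ such that the matrices
$\big(\bar e_{ij}^{(n_t+1)}-\bar e_{ij}^{(n_t)}\big)_{t,j}$ are invertible over $\K$. Hence the
$\bar e_{ij}^{(n)}$ satisfy the hypothesis of Proposition~\ref{Prfunc}. Let
$\bar f_0,\ldots,\bar f_L\in\K[[X]]$ be formed from the $\bar e_{ij}^{(n)}$ in the same way as the
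$f_l^{(k)}$ are formed from the $e_{ij}^{(k+n)}$. Since the Vandermonde matrix $(z_i^r)$ is
invertible, Proposition~\ref{Prfunc} shows that the $\bar f_l$ are linearly independent over
$\K(X)$.

Consider the congruence \eqref{eqzero} with $\bar f_l$ in place of $f_l^{(k)}$, for polynomials over
$\K$ of degree at most $d$. Its solution spaces are finite-dimensional, decrease with $M$, and have
intersection $\{0\}$. So for some $M$ there is only the trivial solution. This means that in the
corresponding linear system some minor of order $(d+1)(L+1)$ is non-zero.

This minor is a polynomial with complex coefficients in finitely many of the $\bar e_{ij}^{(n)}$.
The same polynomial in the $e_{ij}^{(k+n)}$ is the corresponding minor of the system
\eqref{eqzero}. It is therefore non-zero for $k=k_\nu$, for all $\nu$ in a set of the ultrafilter,
and such a set is infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{Thvalues}}

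Suppose that the numbers $G_j(z_i)$, $j\le J$, are algebraically dependent. Then so are the numbers
\[
\theta_{rj}=\sum_{i=1}^mz_i^rG_j(z_i)\qquad(0\le r<m,\ 1\le j\le J),
\]
because the two families generate the same field over $\overline\Q$. Let $\mathcal P$ be a non-zero
polynomial with integer coefficients that vanishes at $(\theta_{rj})$, and let $d\ge1$ be its
degree. We take $M$ from Lemma~\ref{Lezero} and let $k$ run through the infinitely many values given
there.

The polynomial $z^rZ_{kj}(z)$ has bounded integer coefficients and degree less than $N_k+m$.
Moreover $m\mid N_k$ and $b^{N_k/m}=b^kq_k$. Reducing it by means of $z^m=1/b$ we obtain
\[
z_i^rZ_{kj}(z_i)=\sum_{p=0}^{m-1}c_{rjp}z_i^p,\qquad c_{rjp}=O(1),\qquad b^kq_kc_{rjp}\in\Z,
\]
where the $c_{rjp}$ depend on $k$ but not on $i$. By \eqref{eqrepr},
\[
\theta_{rj}=h_{rj}^{(k)}(X_k)+\sum_{p=0}^{m-1}c_{rjp}\,g_p(X_k).
\]
We insert this into $\mathcal P$ and expand in monomials. This gives
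\begin{equation}\label{eqlinear}
\sum_{l=0}^Lu_lf_l^{(k)}(X_k)=0,\qquad u_l=O(1),\qquad(b^kq_k)^du_l\in\Z.
\end{equation}
The $u_l$ are not all zero, since the monomials that involve only the $h_{rj}^{(k)}$ carry the
coefficients of $\mathcal P$.

Put $D=M-d-1$, and let $\mathcal V$ be the $\Q$-vector space of all $(P_0,\ldots,P_L)\in\Q[X]^{L+1}$
with
\[
\deg P_l\le D,\qquad P_l\equiv P_0f_l^{(k)}\pmod{X^M}\qquad(0\le l\le L).
\]
By Lemma~\ref{Lezero} and Lemma~\ref{Lepade} of the Appendix, the values of the elements of
$\mathcal V$ at $X_k$ span $\Q^{L+1}$. The space $\mathcal V$ is defined by a linear system of fixed
size. By \eqref{eqheight} and Cramer's rule it has a basis consisting of vectors of polynomials with
integer coefficients of size $b^{O(k)}$. For at least one vector of this basis
\[
\Delta=\sum_{l=0}^Lu_lP_l(X_k)\ne0.
\]
Since $X_k=1/q_k$, the number $(b^kq_k)^dq_k^D\Delta$ is a non-zero integer. Thus
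\begin{equation}\label{eqlower}
|\Delta|\ge b^{-dk}q_k^{-(M-1)}.
\end{equation}

On the other hand \eqref{eqlinear} gives
\[
\Delta=\sum_{l=0}^Lu_l\Big(P_l(X_k)-P_0(X_k)f_l^{(k)}(X_k)\Big).
\]
Each function $P_l-P_0f_l^{(k)}$ is holomorphic on $|X|<1$, is bounded there by $b^{O(k)}$, and
vanishes to order at least $M$ at the origin. By Schwarz's lemma
\[
|\Delta|\le b^{O(k)}q_k^{-M}.
\]
Together with \eqref{eqlower} this yields $q_k\le b^{O(k)}$ for infinitely many $k$, which
contradicts $q_k=b^{(b^k-1)/m}$. Since $J$ was arbitrary, Theorem~\ref{Thvalues} is proved, and with
it Theorem~\ref{Thmain}. \qed

\begin{rem}
The proof of Lemma~\ref{Lezero} gives no bound for $M$, so we do not obtain a transcendence measure
for $\delta_0$. We also do not know whether the densities of self numbers in different even bases
are algebraically independent. This would seem to require a version of the argument in several
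variables.
\end{rem}

\section*{Appendix}

The next lemma is a form of the duality between the two types of Hermite--Pad\'e approximants,
which is due to Mahler \cite{Ma}. We give a proof of the version used above.

\begin{lemma}\label{Lepade}
Let $f_0=1,f_1,\ldots,f_L\in\Q[[X]]$, $d\ge0$ and $M\ge1$. Suppose that
$\sum_lQ_lf_l\equiv0\pmod{X^M}$ has no non-trivial solution in polynomials $Q_l\in\Q[X]$ of degree at
most $d$. Then there are $L+1$ vectors $(P_0,\ldots,P_L)\in\Q[X]^{L+1}$ with
\[
\deg P_l\le M-d-1,\qquad P_l\equiv P_0f_l\pmod{X^M}\qquad(0\le l\le L),
\]
whose values at any rational $x\ne0$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\Q[X]$-module of all polynomial row vectors that satisfy these congruences,
with no restriction on the degree. Let $\mathbf f=(1,\tilde f_1,\ldots,\tilde f_L)$, where
$\tilde f_l$ is the truncation of $f_l$ modulo $X^M$. Then $\mathbf f$ and the last $L$ unit vectors
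multiplied by $X^M$ form a basis of $\Lambda$. So every basis matrix has determinant $cX^{LM}$ with a
constant $c\ne0$, and its value at any $x\ne0$ is invertible. Note also that $\Lambda$ contains
$X^M\Q[X]^{L+1}$.

Choose a basis matrix $\mathbf P$ for which the sum of the row degrees $d_0,\ldots,d_L$ is minimal.
The leading coefficient vectors of its rows are linearly independent. Otherwise a dependence between
them could be used to lower the degree of a row of largest degree among those involved. Hence
\[
d_0+\cdots+d_L=\deg\det\mathbf P=LM.
\]

The matrix $X^M\mathbf P^{-1}$ has polynomial entries, because $X^M\Q[X]^{L+1}\subseteq\Lambda$. Let
$\mathbf Q\ne0$ be its $r$-th column. By the cofactor formula its entries have degree at most
\[
M+(LM-d_r)-LM=M-d_r.
\]
The product of any row of $\mathbf P$ with $\mathbf Q$ is divisible by $X^M$. Since
$\mathbf f\in\Lambda$, the same holds for $\mathbf f\,\mathbf Q$, that is,
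$\sum_lQ_lf_l\equiv0\pmod{X^M}$. The hypothesis now gives $M-d_r\ge d+1$ for every $r$. So the rows
of $\mathbf P$ have the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata},
arXiv:2012.08283.

\bibitem{AS}
M.~A. Alekseyev and N.~J.~A. Sloane, \emph{On Kaprekar's junction numbers}, arXiv:2112.14365.

\bibitem{Fi}
S.~R. Finch, \emph{Mathematical Constants}, Cambridge University Press, 2003.

\bibitem{Ka}
D.~R. Kaprekar, \emph{The Mathematics of the New Self-Numbers}, Devlali, 1963.

\bibitem{Ku}
K.~K. Kubota, \emph{On the algebraic independence of holomorphic solutions of certain functional
equations and their values}, Math. Ann. 227 (1977), 9--50.

\bibitem{LP}
J.~H. Loxton and A.~J. van der Poorten, \emph{Arithmetic properties of certain functions in several
variables III}, Bull. Austral. Math. Soc. 16 (1977), 15--47.

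\bibitem{Ma}
K.~Mahler, \emph{Perfect systems}, Compositio Math. 19 (1968), 95--166.

\bibitem{Ni}
Ku.~Nishioka, \emph{Mahler Functions and Transcendence}, Lecture Notes in Math. 1631, Springer, 1996.

\bibitem{SC}
J.~S\'andor and B.~Crstici, \emph{Handbook of Number Theory II}, Kluwer, 2004.

\bibitem{Si}
C.~L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad.
Wiss. Phys.-Math. Kl. (1929), no.~1.

\bibitem{St}
K.~B. Stolarsky, \emph{The sum of a digitaddition series}, Proc. Amer. Math. Soc. 59 (1976), 1--5.

\bibitem{TZ1}
G.~Troi and U.~Zannier, \emph{Note on the density constant in the distribution of self-numbers},
Boll. Un. Mat. Ital. (7) 9-A (1995), 143--148.

\bibitem{TZ2}
G.~Troi and U.~Zannier, \emph{Note on the density constant in the distribution of self-numbers II},
Boll. Un. Mat. Ital. (8) 2-B (1999), 397--399.

\bibitem{Za}
U.~Zannier, \emph{On the distribution of self-numbers}, Proc. Amer. Math. Soc. 85 (1982), 10--14.

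\end{thebibliography}

\end{document}
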